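\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[includehead,includefoot,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
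\newcommand{\fl}{\mathrm{fl}}
\newcommand{\VF}{\operatorname{VF}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{The algebraic density property for arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: Density property, flexible varieties,
singularities, linkage, locally nilpotent derivations, holomorphic
automorphisms.}

\begin{abstract}
We show that every affine variety $Z$ is a closed subvariety of a
flexible affine variety $X$ which has the algebraic density property
relative to its singular locus and which, near $Z$, is biholomorphic
to $Z\times\C^k$. Hence every algebraic singularity occurs in
Anders\'en-Lempert theory, up to a smooth factor. The main ingredient
is an iteration of generic links. For a complete intersection with
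isolated singularities we also construct an ambient variety on which
all algebraic vector fields are Lie combinations of complete ones. On
such a variety, approximation by automorphisms requires no condition
at the singular points.
\end{abstract}

\maketitle

\section{Introduction}

Anders\'en and Lempert \cite{AL92} showed that, for $n\geq2$, the
complete vector fields on $\C^n$ are so numerous that local
holomorphic flows can be approximated by global automorphisms. Varolin
\cite{Va01} isolated the hypothesis behind this result and called it
the density property. Its algebraic form asks that the complete
algebraic vector fields generate the Lie algebra of all algebraic
vector fields. Kaliman and Kutzschebauch \cite{KK08} gave criteria by
which it has been verified for many affine manifolds.

Kutzschebauch, Leuenberger and Liendo \cite{KLL15} carried the theory
over to singular varieties. Let $X$ be an affine variety (always
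complex, reduced and irreducible) and let $I\subseteq\C[X]$ be the
ideal of $X^\sing$. We write $\VF(X)$ for the module of derivations of
$\C[X]$, and $\VF(X,X^\sing)$ for the submodule of those with values
in $I$. The Lie algebras generated by the complete fields in these two
modules are denoted by $\Lie(X)$ and $\Lie(X,X^\sing)$.

\begin{definition}\label{def-ADP}
The variety $X$ has the \emph{algebraic density property} (ADP) if
$I^\ell\VF(X,X^\sing)\subseteq\Lie(X,X^\sing)$ for some $\ell\geq0$.
It has the \emph{full ADP} if $\VF(X)=\Lie(X)$.
\end{definition}

The first notion is the one introduced in \cite{KLL15}, where it is
established for all affine toric varieties of dimension at least two
other than tori. The second is the literal extension of Varolin's
definition; see \cite{HKR26} for related notions. Recall also that $X$
is \emph{flexible} if the locally nilpotent derivations (LNDs) span
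the tangent space at every smooth point \cite{AFKKZ}.

Toric singularities are very special: they are rational,
Cohen-Macaulay and quasi-homogeneous. This raises the question of
which singularities a variety with the ADP can have. We show that, up
to a smooth factor, there is no restriction at all. Say that a closed
subvariety $Z\subseteq X$ has a \emph{product neighborhood} if the
identity of $Z$ extends to a biholomorphism from an open neighborhood
of $Z\times\{0\}$ in $Z\times\C^k$ onto an open neighborhood of $Z$
in $X$. Our first main result is the following (see
Theorem~\ref{main}).

\begin{theorem*}
Every affine variety $Z$ is a closed subvariety, with a product
neighborhood, of a flexible affine variety $X$ with the ADP. If $Z$ is
normal, then $X$ can be chosen normal.
\end{theorem*}

Nothing is assumed about the singularities of $Z$, and they need not
be isolated. In the terminology of Vakil \cite{Vak06}, flexible
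varieties with the ADP satisfy Murphy's law. The smooth factor cannot
be omitted. Indeed, Flenner and Zaidenberg \cite{FZ03} showed that an
isolated Cohen-Macaulay singularity of a normal affine variety with a
nonzero LND is rational.

The ADP says nothing about vector fields of low order at the singular
locus, and for these there are real obstructions. By
\cite[Corollary~5.5]{KLL15}, even the surface $xy=z^d$ fails to have
the full ADP when $d\geq3$. Our second main result shows that for
isolated complete intersection singularities no obstruction survives
stabilization (see Theorem~\ref{main2}).

\begin{theorem*}
Every affine complete intersection with isolated singularities is a
closed subvariety, with a product neighborhood, of an affine variety
with the full ADP.
\end{theorem*}

We do not know whether the second theorem holds for all singularities,
and we make no attempt to bound the dimension of $X$.

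The idea is easiest to see for a hypersurface $Z=\{F=0\}\subset\C^N$.
If the polynomials $\gamma_i$ vanish to high order along $Z^\sing$ and
have no other common zero, then $\{F+\sum T_i\gamma_i=0\}$ is a
product near $Z$, and it is an affine bundle over
$\C^N\setminus Z^\sing$. For a general $Z$ the equations cannot be
perturbed independently. Moving $Z$ by ambient automorphisms does not
help, because the total space of such a family dominates $Z$, while a
flexible variety is unirational. We move $Z$ by linkage \cite{PS74}
instead, using the generic links of Huneke and Ulrich \cite{HU87}. The
main point is that a generic double link makes a prescribed smooth
point stably linear in the Zariski topology, and does not destroy this
property at the points which already have it
(Proposition~\ref{link}).

\section{Vector fields on cylinders}

In this section we reduce the first theorem to a statement about a
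Zariski neighborhood of $Z$. Tuples of functions are written as
columns, $\Mat_{p,q}$ is the space of complex $p\times q$ matrices,
and $\A$ is an affine space whose dimension may change from one
occurrence to the next. For an affine variety $V$ and $h\in\C[V]$, we
denote the principal open set $\{h\neq0\}$ by $V_h$.

The following is a pointwise version of a notion from \cite{KKT18}.

\begin{definition}
A smooth point $p$ of an affine variety $V$ is \emph{stably flexible}
if, for some $k$, the LNDs of $V\times\C^k$ span the tangent space at
$(p,0)$. We denote the set of these points by $V^\fl$.
\end{definition}

For fixed $k$ this condition defines a Zariski open subset of $V$,
which increases with $k$. By noetherianity, a single $k$ and finitely
many LNDs serve for all points of $V^\fl\times\C^k$. Clearly
$(V\times\A)^\fl=V^\fl\times\A$, and this set is invariant under
$\Aut(V\times\A)$.

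\begin{lemma}\label{cyl}
Assume that $V_h\simeq U\times\C^m$. Then every fiber
$\{u\}\times\C^m$ lies in one orbit of $\Aut(V)$, and its tangent
spaces are spanned by LNDs of $V$.
\end{lemma}

\begin{proof}
The function $h$ has no zeros on $V_h$, so it is constant on the
fibers. Let $\partial_1,\ldots,\partial_m$ be the coordinate fields of
$\C^m$. For large $e$ the fields $h^e\partial_i$ preserve $\C[V]$.
They are locally nilpotent, and their flows translate the fibers.
\end{proof}

\begin{lemma}\label{linear}
Let $P$ be an affine variety, let $G\in\C[P]^c$, and let $e\in\C[P]^m$
be nowhere zero. Put $L=\{(p,E)\in P\times\Mat_{c,m}\mid G+Ee=0\}$.
Then $L\times\C^c\simeq P\times\Mat_{c,m}$ over $P$.
\end{lemma}

\begin{proof}
Choose a row $b$ of regular functions with $be=1$. The map
$(E,w)\mapsto E'=E+wb$ has the inverse $w=G+E'e$, $E=E'-wb$.
\end{proof}

The next proposition adapts arguments of Varolin \cite{Va00} and of
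Kaliman and Kutzschebauch \cite{KK08} to singular varieties.

\begin{proposition}\label{crit}
Let $Y$ be an affine variety of positive dimension.
\begin{enumerate}[$(i)$]
\item If $Y$ is flexible, then $Y\times\C$ has the ADP.
\item If the module $\VF(Y)$ is generated by complete fields, then
$Y\times\C^2$ has the full ADP.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t$ be the coordinate of $\C$. For a complete field $D$ on $Y$,
$f\in\C[t]$ and $g\in\C[Y]$, we have
\begin{equation}\label{bracket}
[fD,\,gt\partial_t]-[tfD,\,g\partial_t]=fgD\,,
\end{equation}
and the four fields on the left are complete.

$(i)$ Let $X=Y\times\C$, let $I$ be the ideal of $Y^\sing$, and let
$\mathcal L$ be the set of LNDs of $Y$ with values in $I$. Any LND $D$
preserves $I$, so it annihilates some nonzero $a\in I$, and then
$aD\in\mathcal L$. Hence $\mathcal L$ spans the tangent space at a
general point. By flexibility the orbits of $\Aut(Y)$ in $Y^\reg$ are
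open, so there is only one. Thus $\mathcal L$ spans the tangent space
at every smooth point.

By \eqref{bracket} with $g\in I$, the algebra $\Lie(X,X^\sing)$
contains the module $I\C[X]\cdot D$ for each $D\in\mathcal L$. It is
invariant under the automorphisms $t\mapsto t+a$ with $a\in\C[Y]$, so
it also contains $I\C[X]\cdot(D+D(a)\partial_t)$. Let $E$ be the sum
of all these modules. Then $\VF(X)/E$ is a finitely generated module
supported on $X^\sing$, so it is annihilated by a power of $I$.

$(ii)$ Let $s,t$ be the coordinates of $\C^2$. The hypothesis also
holds for $Y\times\C$. By \eqref{bracket}, applied with $Y\times\C$ in
place of $Y$, the algebra $\Lie(Y\times\C^2)$ contains every field
that annihilates $t$. By symmetry it contains every field that
annihilates $s$, and every field is a sum of two such.
\end{proof}

\begin{theorem}\label{reduction}
Let $Z$ be a closed subvariety of an affine variety $V$, with a
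product neighborhood. Assume that $Z$ lies in a Zariski open set
$U\subseteq V$ with $U^\reg\subseteq V^\fl$. Then $Z$ is a closed
subvariety, with a product neighborhood, of a flexible affine variety
$X$ with the ADP. If $Z$ is normal, then $X$ can be chosen normal.
\end{theorem}

\begin{proof}
If $Z$ is normal, then $V$ is normal along $Z$, and we shrink $U$ so
that it is normal. After replacing $V$ and $U$ by their products with
an affine space, we have LNDs $D_1,\ldots,D_r$ of $V$ that span the
tangent space at every point of $V^\fl$. Next we replace $U$ by the
union of its images under $\Aut(V)$. The assumptions on $U$ still
hold, and the ideal $\mathfrak c$ of $V\setminus U$ is now preserved
by every $D_i$.

We use Jouanolou's device \cite{Jo73}. For a column $h$ of $m$
generators of $\mathfrak c$, put
$$J(h)=\{(p,b)\in V\times\Mat_{1,m}\mid b\,h(p)=1\}\,.$$
This is an affine variety and a locally trivial affine bundle over
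$U$. The LNDs $h_j\partial_{b_i}-h_i\partial_{b_j}$ span the tangent
spaces of its fibers. Let $h'=Qh$ be another column of generators.
Since $bh+b'h'=(b+b'Q)h$, we have $J(h,h')\simeq J(h)\times\A$ over
$V$, and by symmetry $J(h,h')\simeq J(h')\times\A$.

Given $i$, let $h'$ be a basis of a finite dimensional $D_i$-invariant
subspace that generates $\mathfrak c$. Then $D_ih'=Nh'$ with a
constant nilpotent matrix $N$, and the rule $D_ib'=-b'N$ lifts $D_i$
to an LND of $J(h')$. Hence, for large $k$, all the $D_i$ lift to LNDs
of $Y=J(h)\times\C^k$. The smooth points of $Y$ lie over
$U^\reg\subseteq V^\fl$, so $Y$ is flexible. The variety $X=Y\times\C$
is flexible, it is normal if $U$ is, and it has the ADP by
Proposition~\ref{crit}.

Finally, choose $a\in\mathfrak c$ with $a=1$ on $Z$. By
Lemma~\ref{linear}, the preimage of $V_a$ in $X$ is isomorphic to
$V_a\times\A$ over $V_a$. Thus $Z\times\{0\}$ is closed in $X$ and has
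a product neighborhood.
\end{proof}

\section{Families with constant singularities}

Let $Z\subset\C^N$ be a closed subvariety of codimension $c$ and let
$\Sigma=Z^\sing$. In this section we show that any deformation of
$Z^\reg$ can be damped near $\Sigma$ so that it becomes locally
trivial along all of $Z$. The coordinates of $\C^N$ are denoted by
$x$. All the spaces below map to $\C^N$, and we say that a subset
\emph{avoids} $\Sigma$ if its image is disjoint from $\Sigma$.

\begin{definition}
A \emph{family through} $Z$ is an irreducible closed subvariety
$\cZ\subset\C^N\times\C^d$ of codimension $c$ such that
$$\cZ\cap\big((\C^N\setminus\Sigma)\times\{0\}\big)=Z^\reg\times\{0\}\,,$$
and such that $\cZ$ is smooth and transversal to $\C^N\times\{0\}$ at
these points.
\end{definition}

No condition is imposed over $\Sigma$. Let $a$ be the coordinates of
$\C^d$, and let $\gamma\in\C[x]^m$ be a column with zero set $\Sigma$.
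The map
$$\Phi:\C^N\times\Mat_{d,m}\rightarrow\C^N\times\C^d,\qquad
\Phi(x,T)=(x,T\gamma(x))\,,$$
is an affine bundle over $(\C^N\setminus\Sigma)\times\C^d$. We let
$V(\cZ,\gamma)$ be the closure of
$\Phi^{-1}(\cZ)\setminus(\Sigma\times\Mat_{d,m})$. It is an
irreducible affine variety. Its intersection with $\{T=0\}$ is closed
and agrees with $Z^\reg$ outside $\Sigma$, so as a set it equals $Z$.

The proof of the next proposition follows the usual pattern of finite
determinacy theorems, see \cite{To68}.

\begin{proposition}\label{trivial}
Let $\cZ$ be a family through $Z$, and let $\cZ^\circ\subseteq\cZ$ be
a Zariski open set containing $Z^\reg\times\{0\}$. There is an ideal
$\fs\subseteq\C[x]$ with zero set $\Sigma$ such that the following
holds for $V=V(\cZ,\gamma)$ whenever the entries of $\gamma$ lie in
$\fs^2$.
\begin{enumerate}[$(i)$]
\item $Z$ has a product neighborhood in $V$.
\item $Z$ lies in a Zariski open set $U\subseteq V$ with
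$\Phi(U^\reg)\subseteq\cZ^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fd$ be the ideal of all $\delta\in\C[x,a]$ with the following
two properties:
\begin{enumerate}[(a)]
\item $\delta$ vanishes on $\cZ\setminus\cZ^\circ$ and on
$\Sigma\times\C^d$;
\item for each $k$ there is a polynomial vector field
$\delta\,\partial_{a_k}+u\cdot\partial_x$ tangent to $\cZ$.
\end{enumerate}
Let $z\in\C^N\setminus\Sigma$. Some polynomial satisfying (a) does not
vanish at $(z,0)$. The same is true for (b). Indeed, if $z\notin Z$,
take an element of the ideal of $\cZ$. If $z\in Z^\reg$, then
$\cZ\rightarrow\C^d$ is smooth at $(z,0)$, so we can lift the fields
$\partial_{a_k}$ locally and clear denominators. The product of these
two polynomials lies in $\fd$.

Let $\delta_1,\ldots,\delta_r$ generate $\fd$, and let
$\theta_{\nu k}=\delta_\nu\partial_{a_k}+u_{\nu k}\cdot\partial_x$ be
fields as in (b). We define $\fs$ as the ideal generated by the
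polynomials $s_\nu(x)=\delta_\nu(x,0)$. By the above, its zero set is
$\Sigma$.

Let $(T)$ be the ideal of $\C[x,T]$ generated by the entries of $T$,
and let $R$ be the localization of $\C[x,T]$ at $1+(T)$. The elements
of $R$ are regular near $\C^N\times\{0\}$, and $(T)$ lies in the
Jacobson radical of $R$. Since the entries of $\gamma$ lie in $\fs^2$,
those of the Jacobian matrix $D\gamma$ lie in $\fs$, and
\begin{equation}\label{congr}
\delta_\nu\circ\Phi\equiv s_\nu\mod (T)\fs\,.
\end{equation}
Let $\epsilon_1,\ldots,\epsilon_d$ be the standard basis of $\C^d$,
and consider the $R$-linear map
$$L:R^{rd}\rightarrow(\fs R)^d,\qquad
L(\lambda)=\sum_{\nu,k}\lambda_{\nu k}\Big((\delta_\nu\circ\Phi)\,
\epsilon_k-T\cdot D\gamma\cdot(u_{\nu k}\circ\Phi)\Big)\,.$$
By \eqref{congr} it is surjective modulo $(T)(\fs R)^d$, so it is
surjective by Nakayama's lemma. Hence, for each entry $T_{li}$ of $T$,
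the equation $L(\lambda)=\gamma_i\epsilon_l$ has a solution with all
$\lambda_{\nu k}\in\fs R$. Put
$$\eta_{li}=\partial_{T_{li}}+\sum_{\nu,k}\lambda_{\nu k}\,
(u_{\nu k}\circ\Phi)\cdot\partial_x\,.$$
The equation for $\lambda$ says precisely that
$d\Phi(\eta_{li})=\sum\lambda_{\nu k}\,\theta_{\nu k}\circ\Phi$. As
$\Phi$ is a submersion where $x\notin\Sigma$, the field $\eta_{li}$ is
tangent to a dense open part of $V$, and so its local flow preserves
$V$. Moreover, its $x$-component vanishes over $\Sigma$.

For $\tau\in\Mat_{d,m}$, let $\Psi(x,\tau)$ be the image of $(x,0)$
under the time-one map of $\sum\tau_{li}\eta_{li}$. The map $\Psi$ is
defined and holomorphic near $\C^N\times\{0\}$, and it is the identity
on this subspace. Its second component is $\tau$, and for fixed $\tau$
it is injective. Hence it is biholomorphic onto an open set. We have
$\Psi(x,\tau)\in V$ if and only if $x\in Z$, which proves $(i)$.

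Furthermore, $\Psi(x,\tau)$ lies over $\Sigma$ if and only if
$x\in\Sigma$. So the smooth points of $V$ in the image of $\Psi$ avoid
$\Sigma$. By \eqref{congr} and Nakayama's lemma, the functions
$\delta_\nu\circ\Phi$ generate $\fs R$. Thus, near $\C^N\times\{0\}$,
their common zeros lie over $\Sigma$. By (a), all smooth points of $V$
in some Euclidean neighborhood of $Z$ are therefore mapped into
$\cZ^\circ$. The set $V^\reg\setminus\Phi^{-1}(\cZ^\circ)$ is
constructible, so its Zariski closure equals its Euclidean closure and
misses $Z$. This proves $(ii)$.
\end{proof}

\section{The algebraic density property for arbitrary singularities}

We keep the notation of the previous section, and we choose the
embedding of $Z$ so that $c\geq2$. We will need the following
classical fact, see \cite[Corollary~2.3.10]{BH}. If $y$ and $By$ are
regular sequences of length $c$ in a noetherian local ring, where $B$
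is a $c\times c$ matrix, then
\begin{equation}\label{wiebe}
(By):(y)=(By,\det B)\,.
\end{equation}

Let $\cZ\subset P=\C^N\times\C^d$ be a family through $Z$. Let $\fa$
be its ideal, let $f$ be a column of $m_1$ generators of $\fa$, and
let $g$ be any column of $c$ elements of $\fa$. On
$P_1=P\times\Mat_{c,m_1}$, with matrix coordinate $A$, we put
$$G=g+Af,\qquad \fb=(G):\fa\,\C[P_1]\,.$$
The set $\{G=0\}$ is the union of $\cZ\times\Mat_{c,m_1}$ and an
affine subbundle of codimension $c$ over $P\setminus\cZ$, so it has
codimension $c$. In particular, the zero set $S$ of $\fb$ has
codimension at least two in $P_1$.

Let now $e$ be a column of $m_2$ generators of $\fb$. On
$P_2=P_1\times\Mat_{c,m_2}$, with matrix coordinate $E$, we put
$$H=G+Ee,\qquad O=\{H=0\}\setminus(S\times\Mat_{c,m_2})\,.$$
Then $O$ is an affine bundle over $P_1\setminus S$. Its closure
$\cZ'\subset P_2$ is irreducible of codimension $c$, and $O$ is the
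part of $\cZ'$ that lies over $P_1\setminus S$. We call $\cZ'$ the
\emph{double link} of $\cZ$ centered at $g$. To simplify notation, we
identify $z\in\C^N$ with the point $(z,0)$ of any product
$\C^N\times\A$.

\begin{definition}
\leavevmode
\begin{enumerate}[$(i)$]
\item A point $z\in Z^\reg$ is \emph{straight} for $\cZ$ if it has a
principal open neighborhood $\Omega$ in some $P\times\A$ such that
$\Omega$ avoids $\Sigma$ and there is an isomorphism
$\Omega\simeq U\times\C^c$ taking $\Omega\cap(\cZ\times\A)$ onto
$U\times\{0\}$.
\item A point $q\in\cZ'$ is \emph{movable} if $(q,0)$ has a principal
open neighborhood $W$ in some $\cZ'\times\A$ such that $W$ avoids
$\Sigma$ and there is an isomorphism $W\simeq U\times\C^j$, $j\geq0$,
for which every fiber $\{u\}\times\C^j$ meets $O\times\A$.
\end{enumerate}
\end{definition}

Both conditions are Zariski open. The following proposition is the
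main step of the proof.

\begin{proposition}\label{link}
The double link $\cZ'$ is a family through $Z$. Let $z\in Z^\reg$, and
assume that $z$ is straight for $\cZ$ or that $g$ generates $\fa$ at
$z$. Then $z$ is straight for $\cZ'$ and is a movable point of $\cZ'$.
\end{proposition}

\begin{proof}
First let $z\in\C^N\setminus Z$. Near $z$ we have $\fa=(1)$ and
$\fb=(G)$. So $e=RG$ for some matrix $R$, and $H=(1+ER)G$. Near $z$
the equation $H=0$ thus forces $G=0$ and $e=0$. Hence $z\notin\cZ'$.

Now let $z\in Z^\reg$. Choose a principal open neighborhood $\Omega$
of $z$ which avoids $\Sigma$ and on which $\fa$ is generated by a
column $y$ of length $c$. If $z$ is straight, we take
$\Omega\simeq U\times\C^c$ as in the definition and let $y$ be the
second projection. In that case $\Omega$ lies in $P\times\A$. This
does no harm, because colon ideals commute with localization and with
adjoining variables. On $\Omega$ we write
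$$f=Qy,\qquad y=Q'f,\qquad g=B_0y\,.$$

Adjoin an auxiliary matrix variable $A'\in\Mat_{c,c}$, and make the
two triangular changes of coordinates
$$\widetilde A=A-A'Q',\qquad B=B_0+\widetilde AQ+A'\,.$$
Then $(\widetilde A,B)$ are fiber coordinates on
$\Omega_1=\Omega\times\Mat_{c,m_1}\times\Mat_{c,c}$, and
$$By=g+\widetilde Af+A'y=g+Af=G\,.$$
On $\Omega_1$ the ideal $\fb=(By):(y)$ is generated by the column
$\varepsilon=(By,\det B)$ of length $c+1$. Indeed, at a point with
$y=0$ both $y$ and $By$ define sets of codimension $c$ in a smooth
variety, so they are regular sequences and \eqref{wiebe} applies. At a
point with $y\neq0$ both ideals equal $(By)$, by Cramer's rule.

Write $e=R\varepsilon$ and $\varepsilon=R'e$ on $\Omega_1$. Adjoin a
second auxiliary variable $E'\in\Mat_{c,c+1}$, and put
$$\widetilde E=E-E'R',\qquad (C\,|\,v)=(1\,|\,0)+\widetilde ER+E'\,,$$
where $C$ is a $c\times c$ matrix and $v$ is a column. Then
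$(\widetilde A,B,\widetilde E,C,v)$ are fiber coordinates over
$\Omega$ on a principal open subset of $P_2\times\A$. Computing
$(C\,|\,v)\varepsilon$ as before, we find
$$H=CBy+v\det B\,.$$
On the slice $\Omega\times\{0\}$, where $A,A',E,E'$ all vanish, we
have $B=B_0$, $C=1$ and $v=0$. Let $\Omega'$ be the principal open set
where $\det C\neq0$, and on it put
$$y'=y+\adj(B)\,C^{-1}v,\qquad\mbox{so that}\qquad H=CBy'\,.$$
At a point of $\Omega'$ with $\det B=0$, the equation $H=0$ gives
$By=0$, hence $\varepsilon=0$, and the point lies over $S$. Therefore
\begin{equation}\label{open}
\Omega'\cap(O\times\A)=\{y'=0,\ \det B\neq0\}\,.
\end{equation}

On the slice we have $y'=y$. Hence $\{y'=0\}$ is smooth at $z$ and
transversal to $\C^N\times\{0\}$ there. It contains the affine space
through $z$ obtained by varying only $B$. So $\det B$ does not vanish
identically on the unique irreducible component of $\{y'=0\}$ through
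$z$. By \eqref{open}, the sets $\cZ'\times\A$ and $\{y'=0\}$ agree
near $z$. This proves that $\cZ'$ is a family through $Z$.

Assume that $z$ is straight for $\cZ$. Then $y$ is itself a system of
fiber coordinates over $U$, and replacing it by $y'$ is one more
triangular change. It gives an isomorphism
$$\Omega'\simeq U\times\mathrm{GL}_c\times\A\times\Mat_{c,c}\times\C^c\,,$$
where the last two factors have the coordinates $B$ and $y'$. The set
$W=\{y'=0\}$ is irreducible, so it equals $\Omega'\cap(\cZ'\times\A)$
by \eqref{open}. Thus $z$ is straight for $\cZ'$. Every copy of
$\Mat_{c,c}$ in $W$ contains points with $\det B\neq0$, so $z$ is also
movable.

Assume finally that $g$ generates $\fa$ at $z$. Then
$\det B_0(z)\neq0$, so $e_j(z)\neq0$ for some $j$. Choose $s\in\C[x]$
vanishing on $\Sigma$ with $s(z)\neq0$. On $\{se_j\neq0\}\subseteq P_2$
we can use $H$ as fiber coordinates in place of the $j$-th column of
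$E$. The intersection of $\cZ'$ with this set is $\{H=0\}$ and is
contained in $O$. Hence $z$ is straight, and it is movable with
zero-dimensional fibers.
\end{proof}

The first part of the next proof uses the projection argument of
Gromov and Winkelmann for complements of subvarieties of codimension
two, see \cite{Wi90}.

\begin{lemma}\label{movable}
Let $\cZ'\subset\C^N\times\C^{d'}$ be a double link, and let
$V=V(\cZ',\gamma)$, where $\gamma$ has zero set $\Sigma$. If $p\in V$
and $\Phi(p)$ is movable, then $p\in V^\fl$.
\end{lemma}

\begin{proof}
Let $W\subseteq\cZ'\times\A$ be a principal open set that avoids
$\Sigma$. Its preimage $\widetilde W$ in $V\times\A$ is principal
open, and it is defined over $W$ by the linear equation $T\gamma=a$.
Since $\gamma$ has no zero on $W$, Lemma~\ref{linear} gives
\begin{equation}\label{pull}
\widetilde W\times\C^{d'}\simeq W\times\A\quad\mbox{over }W\,.
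\end{equation}

Assume first that $\Phi(p)$ lies in $O$ and not over $\Sigma$. Let
$S'\subset P_1$ be the union of $S$ and the preimage of $\Sigma$. It
has codimension at least two and does not contain the image $p_1$ of
$p$ in $P_1$. For a general vector $\xi$ of $P_1$, the projection
along $\xi$ is finite on $S'$, and the line $p_1+\C\xi$ misses $S'$.
So there is a polynomial $h$ on $P_1$ which is constant in the
direction $\xi$, vanishes on $S'$, and satisfies $h(p_1)\neq0$. Let
$W=\cZ'_h$. By Lemma~\ref{linear}, applied to the equation $G+Ee=0$,
and by \eqref{pull}, we have
$$V_h\times\C^{c+d'}\simeq(P_1)_h\times\A\quad\mbox{over }(P_1)_h\,.$$
In particular, $V\rightarrow P_1$ is smooth at $p$. Since $(P_1)_h$ is
a cylinder in the direction $\xi$, Lemma~\ref{cyl} shows that the LNDs
of $V\times\C^{c+d'}$ span all tangent vectors at $(p,0)$ that project
into $\C\xi$. Letting $\xi$ run through a general basis, we obtain
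$p\in V^\fl$.

In the general case, take $W\simeq U\times\C^j$ as in the definition
of a movable point. By \eqref{pull}, the set
$\widetilde W\times\C^{d'}$ is a cylinder over $U$, and each of its
fibers contains a point of the kind just treated. By Lemma~\ref{cyl},
an automorphism of $V\times\A$ takes $(p,0)$ to such a point. Hence
$p\in V^\fl$.
\end{proof}

\begin{theorem}\label{main}
Every affine variety $Z$ is a closed subvariety, with a product
neighborhood, of a flexible affine variety $X$ with the ADP. If $Z$ is
normal, then $X$ can be chosen normal.
\end{theorem}

\begin{proof}
Start with the family $\cZ=Z$, where $d=0$. Suppose that some point
$z\in Z^\reg$ is not straight for $\cZ$. Since $\cZ$ is smooth at $z$,
we can choose $g$ generating its ideal there. We replace $\cZ$ by its
double link centered at $g$. By Proposition~\ref{link}, the Zariski
open set of straight points becomes strictly larger. By noetherianity,
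after finitely many steps every point of $Z^\reg$ is straight.

Let $\cZ'$ be one more double link, with any center, and let
$\cZ^\circ$ be the set of its movable points. It contains
$Z^\reg\times\{0\}$, again by Proposition~\ref{link}. Apply
Proposition~\ref{trivial} to $\cZ'$ and $\cZ^\circ$, with $\gamma$ a
column of generators of $\fs^2$. Then $Z$ has a product neighborhood
in $V=V(\cZ',\gamma)$, and it lies in a Zariski open set $U$ with
$\Phi(U^\reg)\subseteq\cZ^\circ$. By Lemma~\ref{movable} we have
$U^\reg\subseteq V^\fl$, and Theorem~\ref{reduction} completes the
proof.
\end{proof}

\section{The full algebraic density property for complete
intersections}

In this section we construct complete vector fields that move the
singular points and have prescribed jets at them. We first describe
the ambient variety.

Let $F'$ be a column of polynomials on $\C^n$, and let
$\Sigma\subset\C^n$ be a nonempty finite set. We assume that at each
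point of $\Sigma$ the entries of $F'$ form a regular sequence defining
an isolated singularity of positive dimension. We double the ambient
space: let $N=2n$, write $x=(x',x'')\in\C^n\times\C^n$, and identify
$\C^n$ with $\C^n\times\{0\}$. Put $F=(F'(x'),x'')$, and let $c<N$ be
the length of this column. Let $\fm\subset\C[x]$ be the ideal of
$\Sigma$. Since the singularities are isolated, there is
$\kappa\geq1$ such that
\begin{equation}\label{tjurina}
\fm^\kappa\cO_p^c\subseteq DF\cdot\cO_p^N+(F)\,\cO_p^c
\qquad\mbox{for all }p\in\Sigma\,,
\end{equation}
where $\cO_p$ is the local ring of $\C^N$ at $p$. Fix $K\geq\kappa+2$,
let $\gamma$ be a column of $m$ generators of $\fm^K$, and put
$$V=\{F+T\gamma=0\}\subset\C^N\times\Mat_{c,m}\,.$$
Over $\C^N\setminus\Sigma$ this is an affine bundle, and the remaining
part $\Sigma\times\Mat_{c,m}$ has codimension $N>c$ in the ambient
space. Hence the equations define an irreducible and generically
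reduced complete intersection, which is therefore reduced. By the
Jacobian criterion, $V^\sing=\Sigma\times\Mat_{c,m}$.

\begin{lemma}\label{localproduct}
The projection $V\rightarrow\Mat_{c,m}$ is analytically trivial near
every singular point $q$ of $V$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the cokernel of
$DF+T\cdot D\gamma:\cO_{V,q}^N\rightarrow\cO_{V,q}^c$. On $V$ the
entries of $F$ and of $T\cdot D\gamma$ lie in $\fm^{K-1}\cO_{V,q}$. So
\eqref{tjurina} gives
$\fm^\kappa\mathcal N\subseteq\fm^{K-1}\mathcal N\subseteq
\fm^{\kappa+1}\mathcal N$, and $\fm^\kappa\mathcal N=0$ by Nakayama's
lemma. In particular, the partial derivatives of $F+T\gamma$ with
respect to the entries of $T$ vanish in $\mathcal N$. Thus each
$\partial_{T_{li}}$ lifts to a vector field on $V$ near $q$. The flows
of these fields give the trivialization, as in
Proposition~\ref{trivial}.
\end{proof}

Let $\fq=(F)+\fm^K$ and $Z_K=\Spec\C[x]/\fq$. This is a finite
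subscheme of $\C^n\times\{0\}$. Let $\cG$ be the identity component of
its automorphism group. It is a linear algebraic group whose Lie
algebra consists of all derivations of $\C[x]/\fq$. Put
$M=\C^N\times\cG$, and let $\fu\subseteq\VF(M)$ be the submodule of
the fields that preserve both $\fm\C[M]$ and $\fq\C[M]$.

\begin{lemma}\label{base}
The module $\fu$ is the sum of $(F)\VF(M)$ and of the submodule
generated by the complete fields in $\fu$.
\end{lemma}

\begin{proof}
We first show that $\fm^K\VF(\C^N)$ is generated by complete fields.
Let $\lambda$ be a nonconstant affine function, let $v$ be a constant
field that annihilates it, let $\mu$ be any affine function, and let
$h$ be a polynomial in one variable. Then $h(\lambda)\mu v$ is
complete. If $h$ vanishes to order $K$ on $\lambda(\Sigma)$, this
field lies in $\fm^K\VF(\C^N)$, and such fields span the tangent space
at every point outside $\Sigma$. Now take a point $p\in\Sigma$ as the
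origin. By \cite{AL92}, the homogeneous fields of degree $K$ are
spanned by the fields $\lambda^{K-1}\mu v$ with $\lambda$ and $\mu$
linear and $v(\lambda)=0$. By density it suffices to use forms
$\lambda$ without zeros on $\Sigma\setminus\{p\}$. We multiply such a
field by $h(\lambda)$, where $h(0)=1$ and $h$ vanishes to order $K$ on
$\lambda(\Sigma\setminus\{p\})$. The resulting complete fields lie in
$\fm^K\VF(\C^N)$, and they generate it at $p$ by Nakayama's lemma.

Next we use the familiar way of extending an isomorphism of subschemes
by shears, see \cite{Ka91,Sr91}. The action
$\cG\times Z_K\rightarrow Z_K\subset\C^n$ extends to a morphism
$\cG\times\C^n\rightarrow\C^n$, which we write as
$(g,x')\mapsto\varphi_g(x')$. Let $\Theta_g$ be the automorphism of
$\C^N$ obtained by applying successively
$$(x',x'')\mapsto(x',x''+\varphi_g(x')),\quad
(x',x'')\mapsto(x'-\varphi_{g^{-1}}(x''),x''),\quad
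(x',x'')\mapsto(x'',x')\,.$$
Then $\Theta(x,g)=(\Theta_g(x),g)$ is an automorphism of $M$, and it
restricts to $(\zeta,g)\mapsto(g\zeta,g)$ on the subscheme
$Z_K\times\cG$.

Let $\xi$ be a derivation of $\C[x]/\fq$, and let $\theta_\xi$ be the
field on $M$ with flow $(x,g)\mapsto(x,\exp(t\xi)g)$. The fields
$\theta_\xi$ and $\Theta_*\theta_\xi$ are algebraic and complete.
Their flows preserve $Z_K\times\cG$, so they belong to $\fu$. Their
difference $\Theta_*\theta_\xi-\theta_\xi$ has no $\cG$-component and
induces $\xi$ on $Z_K\times\cG$.

Let now $w\in\fu$. After subtracting a $\C[M]$-linear combination of
the $\theta_\xi$, we may assume that $w$ has no $\cG$-component. It
then induces a $\C[\cG]$-linear derivation of
$(\C[x]/\fq)\otimes\C[\cG]$, which is a $\C[\cG]$-linear combination
of derivations $\xi$. We subtract the corresponding combination of the
fields $\Theta_*\theta_\xi-\theta_\xi$. What remains has no
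$\cG$-component and has coefficients in $(F)\C[M]+\fm^K\C[M]$, so the
first part of the proof applies.
\end{proof}

\begin{proposition}\label{generate}
The module of vector fields on $Y=V\times\cG$ is generated by complete
fields. Consequently, $Y\times\C^2$ has the full ADP.
\end{proposition}

\begin{proof}
We regard $Y$ as a subvariety of $M\times\Mat_{c,m}$. For $w\in\fu$
there are matrices $\Lambda,\Gamma,\Delta$ over $\C[M]$ with
$w(F)=\Lambda F+\Gamma\gamma$ and $w(\gamma)=\Delta\gamma$. The field
$$\widehat w=w+(\Lambda T-\Gamma-T\Delta)\cdot\partial_T$$
satisfies $\widehat w(F+T\gamma)=\Lambda(F+T\gamma)$, so it is tangent
to $Y$. If $w$ is complete, then so is $\widehat w$, because along a
trajectory of $w$ the matrix $T$ solves an inhomogeneous linear
differential equation with entire coefficients.

Let $\mathcal E\subseteq\VF(Y)$ be the submodule generated by the
complete fields, and let $q\in Y$ be a point with maximal ideal
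$\mathfrak n$. By Nakayama's lemma it is enough to prove that
$\VF(Y)=\mathcal E+\mathfrak n\VF(Y)$. Let $T_0$ be the $T$-coordinate
of $q$. Replacing $F$ by $F+T_0\gamma$ changes $Y$ by a translation.
It does not change $\fq$ or $\fu$, and Lemma~\ref{base} remains valid
because $\fm^K\VF(\C^N)$ is generated by complete fields. So we may
assume that $T_0=0$.

Let $\partial\in\VF(Y)$. Extend it to a field
$w+\tau\cdot\partial_T$ on $M\times\Mat_{c,m}$, where $w$ is tangent
to the first factor. Then $\partial(F+T\gamma)=\Lambda(F+T\gamma)$ for
some matrix $\Lambda$. Writing a subscript $0$ for the restriction to
$T=0$, we obtain
\begin{equation}\label{slice}
w_0(F)+\tau_0\gamma=\Lambda_0F\,.
\end{equation}
Every vector field on $Y$ is tangent to $Y^\sing$, so $w_0$ preserves
$\fm\C[M]$. By \eqref{slice} it follows that $w_0\in\fu$.

We may change the extension by any field with coefficients in
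$(F+T\gamma)$, and this changes $w_0$ by an arbitrary element of
$(F)\VF(M)$. By Lemma~\ref{base} we can thus arrange that
$w_0=\sum b_iw_i$, with $b_i\in\C[M]$ and complete fields $w_i\in\fu$.
After subtracting $\sum b_i\widehat w_i\in\mathcal E$ from $\partial$,
we may assume that $w_0=0$. Equation \eqref{slice} for the new field
reads $\tau_0\gamma=\Lambda_0F$. Hence the complete field
$(\tau_0+\Lambda_0T)\cdot\partial_T$ is tangent to $Y$. After
subtracting it as well, all coefficients of $\partial$ lie in $(T)$.

It remains to see that such a field lies in $\mathfrak n\VF(Y)$. If
$q$ is smooth, this holds because $\partial$ vanishes at $q$. If $q$
is singular, it suffices, by faithful flatness, to argue with analytic
germs. By Lemma~\ref{localproduct}, the germ of $Y$ is the product of
its fiber over $T=0$ with $(\Mat_{c,m},0)$. Number the entries of $T$
as $T_1,T_2,\ldots$, and in product coordinates $(\zeta,T)$ write
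$$\partial=\sum_j\big(\partial(\zeta,T_1,\ldots,T_j,0,\ldots,0)-
\partial(\zeta,T_1,\ldots,T_{j-1},0,\ldots,0)\big)\,.$$
The $j$-th term is $T_j$ times a vector field on the product. Hence
$\partial\in\mathfrak n\VF(Y)$, which proves the first assertion. The
second follows from Proposition~\ref{crit}.
\end{proof}

\begin{theorem}\label{main2}
Let $Z\subset\C^n$ be a variety with isolated singularities whose
ideal is generated by $n-\dim Z$ polynomials. Then $Z$ is a closed
subvariety, with a product neighborhood, of an affine variety with the
full ADP.
\end{theorem}

\begin{proof}
Let $F'$ be such a column of generators, and put $F=(F',x'')$. If $Z$
is smooth, then its normal bundle in $\C^N$ is trivial. It therefore
has a product neighborhood in $\C^N$ by the tubular neighborhood
theorem for Stein submanifolds, and $\C^N$ has the full ADP
\cite{AL92}.

Otherwise let $\Sigma=Z^\sing$. The variety $\cZ=\{F+a=0\}$ is a
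family through $Z\subset\C^N$, and $V=V(\cZ,\gamma)$. Let $\fs$ be the
ideal given by Proposition~\ref{trivial} for $\cZ^\circ=\cZ$, and take
$K$ so large that $\fm^K\subseteq\fs^2$. Then $Z$ has a product
neighborhood in $V$, hence also in $V\times\cG\times\C^2$. The latter
has the full ADP by Proposition~\ref{generate}.
\end{proof}

\section{Implications for singularities and holomorphic automorphisms}

We first record the local form of Theorem~\ref{main}. By an algebraic
singularity we mean the analytic germ of a variety at a point.

\begin{corollary}
For every algebraic singularity $(Z,p)$ there are an integer $k$, a
flexible affine variety $X$ with the ADP, and a point $q\in X$ such
that
$$(X,q)\simeq(Z,p)\times(\C^k,0)\,.$$
The group $\Aut(X)$ acts infinitely transitively on $X^\reg$, and the
relative Anders\'en-Lempert theorem \cite[Theorem~6.3]{KLL15} holds on
$X$.
\end{corollary}

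\begin{proof}
Apply Theorem~\ref{main} to an affine neighborhood of $p$. The variety
constructed there has dimension at least two, so flexibility implies
infinite transitivity \cite[Theorem~0.1]{AFKKZ}. The ADP implies the
holomorphic density property relative to $X^\sing$
\cite[Proposition~6.2]{KLL15}, which is the hypothesis of
\cite[Theorem~6.3]{KLL15}.
\end{proof}

The relative theorem approximates isotopies that agree with the
identity to high order along the singular locus. Under the full ADP,
flows can be approximated without any such condition.

\begin{theorem}\label{AL}
Let $X$ be an affine variety with the full ADP, let
$\Omega\subseteq X$ be a Stein open subset which is Runge in $X$, and
let $\theta$ be a holomorphic vector field on $\Omega$. Assume that
the flow $\phi_t$ of $\theta$ is defined on a compact set
$L\subset\Omega$ for $0\leq t\leq1$. Then $\phi_1$ is a uniform limit
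on $L$ of holomorphic automorphisms of $X$.
\end{theorem}

\begin{proof}
Generators $\theta_1,\ldots,\theta_r$ of $\VF(X)$ also generate the
coherent sheaf of holomorphic vector fields. By Cartan's Theorem~B we
have $\theta=\sum f_i\theta_i$ with $f_i\in\cO(\Omega)$. Since
$\Omega$ is Runge, the $f_i$ are locally uniform limits of regular
functions on $X$. By continuous dependence of flows on the field, we
may therefore assume that $\theta$ is algebraic. It is then a Lie
combination of complete fields.

Embed $X$ in an affine space and extend these complete fields to
polynomial fields. The flow of a Lie combination of vector fields is,
wherever it is defined, a locally uniform limit of compositions of
their flows \cite[Section~4.8]{Fo17}. On $X$ these compositions are
restrictions of automorphisms.
\end{proof}

\begin{corollary}
Let $(Z,p)$ be an isolated complete intersection singularity of
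positive dimension. Then for some $k$ the germ $(Z,p)\times(\C^k,0)$
is the germ at a point $q$ of an affine variety $X$ with the following
property: the local flow of every germ of holomorphic vector field at
$q$ is, near $q$ and for small times, a uniform limit of holomorphic
automorphisms of $X$.
\end{corollary}

\begin{proof}
By finite determinacy \cite{To68}, the germ is defined by a regular
sequence $F'$ of polynomials. Take $\Sigma=\{p\}$ and
$X=V\times\cG\times\C^2$. The germ of $X$ at $q=(p,0,1,0)$ has the
stated form by Lemma~\ref{localproduct}, and $X$ has the full ADP by
Proposition~\ref{generate}. Now apply Theorem~\ref{AL}, with $\Omega$
the intersection of $X$ with a small ball around $q$ in an ambient
affine space.
\end{proof}

\end{document}
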